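\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Net}{\mathcal N}
\newcommand{\h}{\mathcal H}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}

\begin{document}
\title{Kicking the Brownian Web:\\ A Short Proof of the Marking Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Newman, Ravishankar and Schertzer obtained the Brownian net (BN) and the dynamical Brownian web (DyBW) from the Brownian web (BW) by branching, respectively switching, at a Poisson set of marked $(1,2)$ points. We give a short proof of their results. At independent Poisson times, of rate $1/\de$, we kick the paths of the BW by $\pm\de$. A kick amounts to sliding the part of the web above a horizontal line, so the law of the kicked web is known exactly. Given the web, the kicks that carry a forward path across a dual path form a Poisson process, and as $\de\to0$ they converge to the marks. One first moment estimate shows that the remaining kicks have no effect. This yields the existence of the DyBW at all dynamical times, its law and its Markov property, and the equivalence of the marking and hopping constructions of the BN.
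\end{abstract}

\section{Introduction}

In \cite{NRS10}, Newman, Ravishankar and Schertzer showed that two perturbations of the Brownian web can be built from a single Poisson set of marked $(1,2)$ points. If paths are allowed to branch at the marks, the result is the Brownian net of Sun and Swart \cite{SS08}. If paths are made to change direction at the marks, the result is the dynamical Brownian web proposed by Howitt and Warren \cite{HW09}. Since the marks are dense, one has to show that these procedures converge and then to identify the limits. The purpose of this paper is to do both by a short argument. We prove in full the main results of \cite{NRS10}, namely Theorem~5.5, Proposition~6.1 and Theorem~6.2 there.

We know of two earlier proofs. The original one identifies the law of a switched path through exit time asymptotics for marked excursions. It passes to the net by Girsanov's theorem, and obtains the DyBW from the structure of the net around its separation points. The second proof, due to Schertzer, Sun and Swart \cite[Theorems 3.5, 4.4 and 4.6]{SSS14} and surveyed in \cite{SSS17}, starts from the net. It shows that the branching points of discrete nets converge to separation points, and it rests on the convergence theorem of \cite{SS08}, on the analysis of special points of the net in \cite{SSS09}, and on a finite graph representation. The proof below needs none of these ingredients. Its input is the standard theory of the BW, listed in Section~\ref{s:web}. From the theory of the BN we take the definition and, in the last subsection only, the local finiteness of its point set.

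Several ideas are borrowed. Howitt and Warren \cite{HW09} approximated coupled webs by resampling thin time slabs, and identified the limit by the martingale problem that we use. Dorogovtsev and Vovchanskii \cite{DV18} added a drift to the web by alternating it with small deterministic displacements. Our relevant marks are modelled on the relevant separation points of \cite{SSS09}, and our main estimate plays the role of the stability theorem in near-critical percolation \cite{GPS18}. What appears to be new is the use of displacements at Poisson times to produce the marks.

\subsection{Switching by Kicking}

A \emph{kick} at time $u$ moves every path by the same amount, $\de$ or $-\de$. We let kicks of each sign occur at rate $\tau/\de$, independently of the web, and we look at the result in two ways.

\medskip\noindent
{\bf Given the kicks.} The web above time $u$ is independent of the web below it and is invariant under translations. So the kicked paths are exactly those of a new BW, displaced by the running sum of the kicks. This sum tends to $0$ if both signs are used, and to a drift $\pm\tau$ if only one is used. All statements about laws come from this observation.

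\medskip\noindent
{\bf Given the web.} A kicked path usually merges with the unkicked one almost at once. It cannot do so if the kick carries it across a dual path. For a forward path $B$ and a dual path $\hat B$, such kicks form a Poisson process with intensity $\tau\de^{-1}1\{|B(u)-\hat B(u)|<\de\}\,du$. The limit of this measure is, by definition, the intensity of the marks.

\medskip
It remains to show that only crossings between macroscopic paths matter, uniformly in $\de$. This is Proposition~\ref{p:key}.

\subsection{Outline of the Paper}

Section~\ref{s:web} lists the facts about the BW that we use. In Section~\ref{s:marks} we define the marks and state that any set of them can be switched. The results on the BN and on the DyBW are stated in Sections~\ref{s:net} and~\ref{s:dyn}. All of them are proved in Section~\ref{s:proofs}.

\section{The Brownian Web}\label{s:web}

We write points as $z=(x,t)$, with $t$ the time. Let $(\Pi,d)$ be the usual space of paths with starting times in the compactified plane, and let $\h$ be the space of its compact subsets with the Hausdorff metric \cite{FINR04,SS08}. Convergence in $\Pi$ means convergence of starting times together with locally uniform convergence. A path $\pi$ with starting time $t_\pi$ \emph{enters} $(x,t)$ if $t_\pi<t$ and $\pi(t)=x$. We disregard the trivial paths, which stay at infinity and belong to all the webs and nets below. The following facts are standard; see \cite{TW98,FINR04,FINR06}, \cite[Section 3]{SS08} and the survey \cite{SSS17}.

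\subsection{The Forward Web}

\begin{itemize}
\item[(W1)] The BW $\W$ is a random element of $\h$. From each deterministic $z$ it has almost surely one path $B_z$. These paths are coalescing Brownian motions, and those started from a deterministic countable dense set are dense in $\W$. The law of $\W$ is invariant under translations and diffusive scaling, and its parts in disjoint time slabs are independent. The paths started at time $s$ occupy, at time $s+h$, a stationary point process of density
\[
p(h)=h^{-1/2}/\Gamma(1/2).
\]
Two paths started at distance $\de$ are still apart after time $h$ with probability at most $\de p(h)$.

\item[(W2)] Paths that enter a common point coincide afterwards. If $\pi_k\to\pi$ in $\W$ and $t>t_\pi$, then $\pi_k=\pi$ on $[t,\infty)$ for all large $k$.
\end{itemize}

\subsection{The Dual Web and the $(1,2)$ Points}

\begin{itemize}
\item[(W3)] There is a dual web $\hat\W$ of backward paths $\hat B_z$, which do not cross the paths of $\W$. In each time slab it is determined by the part of $\W$ in that slab. Rotation by $180^\circ$ maps $(\W,\hat\W)$ to a pair with the law of $(\hat\W,\W)$.

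\item[(W4)] A point entered by a forward path has only one outgoing forward path, unless it is also entered by a dual path. In that case it is called a \emph{$(1,2)$ point}. Any two forward paths entering a $(1,2)$ point coincide near it, and so do any two dual paths. There are exactly two outgoing forward paths, one on each side of the incoming dual path. One continues the incoming forward path and the other is called \emph{newly born}. At a deterministic time there is almost surely no $(1,2)$ point.
\end{itemize}

Fix a deterministic dense sequence $\D=\{z_1,z_2,\dots\}$ and write $B_i=B_{z_i}$, $\hat B_i=\hat B_{z_i}$. By \cite{STW00}, $B_i$ is a Brownian motion with Skorohod reflection on $\hat B_j$. Their difference therefore has a local time at zero:

\begin{itemize}
\item[(W5)] Almost surely, the measures $\de^{-1}1\{|B_i(u)-\hat B_j(u)|<\de\}\,du$ on the common lifetime of the two paths converge weakly, as $\de\to0$, to a finite measure $\ell_{ij}$ without atoms. It is carried by the contact set $\{B_i=\hat B_j\}$, which has Lebesgue measure zero.
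\end{itemize}

By (W1) and (W2), a forward path entering a point coincides near that point with some $B_i$. Call $(x,u)$ \emph{$\e$-old} if it lies on a path of $\W$ started at or before time $u-\e$. Since $\W$ is compact, (W2) also gives:
\begin{equation}\label{e:old}
\text{the $\e$-old points of a bounded set are covered by finitely many of the paths $B_i$.}
\end{equation}

\section{Marked $(1,2)$ Points}\label{s:marks}

\subsection{The Marking Process}

Let $\ell$ be the measure on the $(1,2)$ points whose restriction to each $B_i\cap\hat B_j$ projects to $\ell_{ij}$ on the time axis. By (W4) these restrictions are consistent, and by (W2) $\ell$ does not depend on $\D$. In the notation of \cite{NRS10}, $\ell=\sqrt2\,\mathcal L$.

Given $\W$, take a Poisson process of pairs $(z,\theta)\in\R^2\times(0,\infty)$ with intensity $\ell(dz)\,d\theta$. We call $z$ a \emph{mark} and $\theta$ its \emph{label}. The \emph{sign} of $z$ is $+1$ if its newly born path is on the right, and $-1$ otherwise. Let $\M(\tau)$ be the countable set of marks with label at most $\tau$, and let $\M^\pm(\tau)$ be its parts of either sign. Put
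\[
C_{n,m}=\Big(\bigcup_{i\le n}B_i\Big)\cap\Big(\bigcup_{j\le m}\hat B_j\Big),\qquad
\M_{n,m}(\tau)=\M(\tau)\cap C_{n,m},\qquad \M_n(\tau)=\M_{n,n}(\tau).
\]
The sets $\M_{n,m}(\tau)$ are finite and increase to $\M(\tau)$. Since the $\ell_{ij}$ have no atoms, marks occur at distinct times, and almost surely none occurs at a given time.

\subsection{Switching a Set of Marks}

Let $A$ be a finite set of marks. A path belongs to the \emph{switched web} $\W_A$ if it follows paths of $\W$, changing to the newly born path whenever it enters a point of $A$ and at no other time. By (W2), $\W_A$ is closed, and its paths coalesce when they enter a common point. We denote its path from a deterministic point $z$ by $B^A_z$.

We give the set of all subsets of $\M(\tau)$ the product topology, so that $A_k\to A$ when the indicator functions converge pointwise. This space is compact and metrizable, and the finite sets are dense in it.

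\begin{teo}\label{t:switch}
\begin{enumerate}
\item[(i)] Almost surely, for every $\tau$, the map $A\mapsto\W_A$ extends to a continuous map from the set of all subsets of $\M(\tau)$ into $\h$.
\item[(ii)] For deterministic $z$, almost surely, every $\W_A$ has exactly one path $B^A_z$ from $z$. Almost surely, every $\W_A$ is the closure of $\{B^A_z:z\in\D\}$.
\item[(iii)] For deterministic $z$ and $t$, almost surely, for every $\tau$ there is a finite set $R$ of marks such that $B_z^A(t)=B_z^{A\cap R}(t)$ for all $A\subset\M(\tau)$.
\end{enumerate}
\end{teo}

\section{The Brownian Net by Marking}\label{s:net}

We say that paths $X_i$ with deterministic starting points are \emph{locally independent Brownian motions with drifts $b_i$} if, in their joint filtration, the $X_i(t)-b_it$ are continuous martingales with
\begin{equation}\label{e:cov}
d\langle X_i,X_j\rangle(t)=1\{X_i(t)=X_j(t)\}\,dt\qquad\text{for all }i,j.
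\end{equation}
A \emph{left-right Brownian web} with parameter $\tau$ is a pair $(\W_l,\W_r)$ of Brownian webs with drifts $-\tau$ and $\tau$, with two properties. The paths from deterministic points are locally independent. For such paths $l\in\W_l$ and $r\in\W_r$, the inequality $l\le r$ persists from the first time it holds. This is the left-right SDE of \cite{SS08} in martingale form.

To \emph{hop} from one path to another is to concatenate them at a point that both enter. Let $\Net_{hop}$ be the closure of the set of paths obtained from $\W_l\cup\W_r$ by finitely many hops. This is the BN with parameter $\tau$ \cite[Theorem 1.3 and Proposition 1.4]{SS08}.

The marking construction goes as follows. The partial net $\Net_{n,m}(\tau)$ consists of the paths that follow $\W$ and may take either outgoing path at each point of $\M_{n,m}(\tau)$. It is the union of the $\W_A$ over $A\subset\M_{n,m}(\tau)$. The set $\Net_{mark}(\tau)$ is the closure of the union of the partial nets.

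\begin{teo}\label{t:net}
Fix $\tau>0$. Then $\W_l=\W_{\M^-(\tau)}$ and $\W_r=\W_{\M^+(\tau)}$ form a left-right Brownian web with parameter $\tau$. Their paths from a deterministic point are the leftmost and rightmost paths of $\Net_{mark}(\tau)$ from that point. Almost surely,
\[
\Net_{mark}(\tau)=\bigcup_{A\subset\M(\tau)}\W_A=\Net_{hop}.
\]
\end{teo}

\section{The Dynamical Brownian Web}\label{s:dyn}

The DyBW is the process $\W(\tau)=\W_{\M(\tau)}$, $\tau\ge0$. By Theorem~\ref{t:switch}, almost surely for all $\tau$ at once, it is the limit in $\h$ of the partial dynamical webs $\W_{\M_{n,m}(\tau)}$ as $n,m\to\infty$. It has a unique path $B_z^\tau$ from each deterministic $z$, and it is the closure of $\{B_z^\tau:z\in\D\}$.

Two Brownian webs $\W,\W'$ form a \emph{$1/(2\tau)$-sticky pair} if their paths from deterministic points are locally independent and, for any two such paths $B\in\W$ and $B'\in\W'$,
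\begin{equation}\label{e:sticky}
|B(t)-B'(t)|-2\tau\int^t1\{B(u)=B'(u)\}\,du\quad\text{is a martingale.}
\end{equation}
Thus $X=|B-B'|/\sqrt2$ solves the sticky equation $dX=1\{X>0\}\,d\beta+\sqrt2\,\tau1\{X=0\}\,dt$ for a Brownian motion $\beta$, which is the formulation in \cite{NRS10}.

\begin{teo}\label{t:dyn}
Let $\tau>0$ and $0\le\tau_1\le\tau_2$.
\begin{enumerate}
\item[(a)] The webs $\W$ and $\W(\tau)$ form a $1/(2\tau)$-sticky pair.
\item[(b)] The conditional law of $\W(\tau_2)$, given $\W$ and the marks with their labels up to $\tau_1$, is a function of $\W(\tau_1)$.
\item[(c)] The pair $(\W(\tau_1),\W(\tau_2))$ has the law of $(\W,\W(\tau_2-\tau_1))$.
\item[(d)] For deterministic $z$ and $t$, almost surely, the function $\tau\mapsto B_z^\tau(t)$ is piecewise constant.
\end{enumerate}
\end{teo}

The DyBW can also be recognized inside the net. For two paths entering $z=(x,u)$, write $\pi\sim^z\pi'$ if, for every $\e>0$, they agree on a set of positive measure in each of $(u-\e,u)$ and $(u,u+\e)$. For a mark $z$, let $B$ be a path of $\W$ entering $z$, and let $B_{switch}$ follow $B$ up to $z$ and the newly born path afterwards.

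\begin{prop}\label{p:char}
Almost surely, for every $\tau$, $\W(\tau)$ is the set of $\pi\in\Net_{mark}(\tau)$ such that $\pi\sim^zB_{switch}$ at every $z\in\M(\tau)$ that $\pi$ enters.
\end{prop}

\section{Proofs}\label{s:proofs}

Subsections~\ref{ss:kicks} and~\ref{ss:couple} introduce the kicks and couple them with the marks. Subsection~\ref{ss:key} contains the main estimate. The three theorems are deduced in Subsections~\ref{ss:exist}--\ref{ss:dyn}. Proposition~\ref{p:char} is not needed for them and is proved last.

Throughout, $\de$ runs through a sequence in $(0,1]$ tending to $0$, and $Q\supset\Q$ is an arbitrary deterministic countable subset of $\R$. We use the Mecke formula \cite[Theorem 4.1]{LP17}: for a Poisson process $\eta$ with intensity $\lambda$ and $\phi\ge0$,
$\E\sum_{a\in\eta}\phi(a,\eta)=\int\E\,\phi(a,\eta\cup\{a\})\,\lambda(da)$.

\subsection{The Kicked Web}\label{ss:kicks}

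The \emph{kicks} form a Poisson process of triples $(u,\s,\theta)\in\R\times\{\pm1\}\times(0,\infty)$, independent of $\W$, with intensity $\de^{-1}du\,d\theta$ for each sign $\s$. We call $u$ the time and $\theta$ the label, and often omit the label. Let $\K^\de(\tau)$ be the set of kicks with label at most $\tau$.

For $K\subset\K^\de(\tau)$, let $Y^K_z$ be the right-continuous path from $z$ that follows $\W$ and jumps by $\s\de$ at each kick $(u,\s)\in K$. The point reached by a jump is independent of the web above time $u$, so it almost surely has one outgoing path. A bounded time interval contains finitely many kicks. Hence, for deterministic $z$, the paths $Y_z^K$ are defined for all $K$ at once.

Let $S_K$ be the step function with $S_K(0)=0$ that jumps by $\s\de$ at each kick of $K$. Cut the plane at the kick times of $K$ and slide each slab horizontally by $-S_K$. This produces a web $\Phi_K\W$ whose path from $(x,s)$ is
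\begin{equation}\label{e:slide}
t\mapsto Y^K_{(x+S_K(s),\,s)}(t)-S_K(t).
\end{equation}
Suppose that $K$ is independent of $\W$. By the independence and translation invariance in (W1), $\Phi_K\W$ is a BW conditionally on $K$. For disjoint $K,K'$ independent of $\W$ we also have
\begin{equation}\label{e:group}
\Phi_{K\cup K'}\W=\Phi_{K'}\Phi_K\W.
\end{equation}

\subsection{Coupling Kicks with Marks}\label{ss:couple}

Define
\[
E_n^\de=\{(u,\s):0<\s(\hat B_j(u)-B_i(u))<\de\text{ for some }i,j\le n\}.
\]
Let $\K_n^\de(\tau)$ be the set of kicks of $\K^\de(\tau)$ that lie in $E_n^\de$, and let $\nu_n^\de$ be $\de^{-1}$ times Lebesgue measure on $E_n^\de$. Let $\nu_n$ be the image of the restriction of $\ell$ to $C_{n,n}$ under the map that records the time and the sign.

\begin{lem}\label{l:lt}
Almost surely, $\ell$-almost every point is the only $(1,2)$ point at its time, and $\nu_n^\de\to\nu_n$ weakly for every $n$.
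\end{lem}

\begin{proof}
Fix $i,j,k,l$ and an open interval $J$ whose closure is interior to the lifetimes of $B_i,\hat B_j,B_k,\hat B_l$. Let $O$ be the open set of $u\in J$ with $B_i(u)\ne B_k(u)$ and $|B_k(u)-\hat B_l(u)|<\e$. For fixed $u\in J$, the pair $(B_i(u),B_k(u))$ is independent of $(\hat B_j(u),\hat B_l(u))$. Off the diagonal it has a density bounded by a constant $c$ that does not depend on $u$. By (W5) and Fatou's lemma,
\[
\E\,\ell_{ij}(O)\le\liminf_{\de\to0}\frac1\de\int_J\P\big(u\in O,\ |B_i(u)-\hat B_j(u)|<\de\big)\,du\le4c\e|J|.
\]
Every $(1,2)$ point lies on some $B_k\cap\hat B_l$, so letting $\e\to0$ proves the first claim.

Now let $u$ be a time with at most one $(1,2)$ point, different from the times of $z_1,\dots,z_n$. Among the pairs $(B_i,\hat B_j)$ with $i,j\le n$, those that touch at time $u$ coincide near $u$ by (W4), and the others stay apart near $u$. So (W5) gives $\nu_n^\de\to\nu_n$ on a neighborhood of $u$. The times outside all such neighborhoods form a closed set that is null for $\sum_{i,j\le n}\ell_{ij}$. No mass of $\nu_n^\de$ accumulates there, because its time marginal is dominated by the sum of the measures in (W5).
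\end{proof}

We now build the marks and the kicks together, by quantile coupling. Put $\nu_0=\nu_0^\de=0$. For $n\ge1$ and a sign $\s$, let $F$ and $F^\de$ be the distribution functions of $\nu_n-\nu_{n-1}$ and $\nu_n^\de-\nu_{n-1}^\de$ on $\R\times\{\s\}$. Take a unit rate Poisson process of points $(a,\theta)\in(0,\infty)^2$, independently of $\W$ and independently for each $(n,\s)$. If $a<F(\infty)$, place a mark with label $\theta$ at the $(1,2)$ point at time $F^{-1}(a)$. If $a<F^\de(\infty)$, place a kick $((F^\de)^{-1}(a),\s,\theta)$.

The sets $E_n^\de$ increase to $\R\times\{\pm1\}$, since $\D$ is dense and the webs are compact. So, given $\W$, both the marks and the kicks have the required laws. In particular the kicks are independent of $\W$. By Lemma~\ref{l:lt}, $F^\de\to F$ on $(-\infty,\infty]$, and the coupling has the following two properties.
\begin{itemize}
\item[(C1)] For small $\de$, each mark $z$ has a partner kick $z^\de$ with the same sign and label, whose time converges to that of $z$. For given $n$ and $\tau$ and small $\de$, the kicks in $\K_n^\de(\tau)$ are exactly the partners of the marks in $\M_n(\tau)$.
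\item[(C2)] The kicks with labels above $\tau$ are independent of the collection consisting of $\W$ and all marks and kicks with labels at most $\tau$.
\end{itemize}

\begin{lem}\label{l:finite}
Almost surely, for every finite set $A$ of marks, $q\in Q^2$ and $t\in Q$, we have $Y_q^{A^\de}(t)=B_q^A(t)$ for all small $\de$, where $A^\de=\{z^\de:z\in A\}$.
\end{lem}

\begin{proof}
We treat the marks in order of time. Let $z\in A$ have time $u$ and sign $\s$, and let $u^\de$ be the time of $z^\de$. Suppose that, from some fixed time before $u$, both $B_q^A$ and $Y_q^{A^\de}$ follow the same $\pi\in\W$. After the kick, $Y_q^{A^\de}$ follows a path $\pi^\de\in\W$ from $(\pi(u^\de)+\s\de,u^\de)$. By compactness, the $\pi^\de$ have limit points, and each is a path of $\W$ from $(\pi(u),u)$.

If $(\pi(u),u)\ne z$, then this is not a $(1,2)$ point, by Lemma~\ref{l:lt}. Its only outgoing path is the continuation of $\pi$.

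Suppose $(\pi(u),u)=z$. The kick $z^\de$ lies in $E_n^\de$ for a fixed $n$. For small $\de$, a pair $(B_i,\hat B_j)$ responsible for this must touch at time $u$, hence at $z$. So $B_i=\pi$ near $u$, and the kick carries $\pi$ strictly across $\hat B_j$. By (W3), every limit of $\pi^\de$ stays weakly on that side of $\hat B_j$. It is therefore the newly born path.

In both cases $\pi^\de$ converges to the path that $B^A_q$ follows after time $u$. By (W2), the two merge before the next mark and before time $t$, once $\de$ is small.
\end{proof}

\subsection{Relevant Marks}\label{ss:key}

Fix $\tau$, times $s<t$ in $Q$ and an integer $M$. Call a mark $z\in\M(\tau)$ \emph{relevant} if $B_q^{A\cup\{z\}}(t)\ne B_q^A(t)$ for some finite $A\subset\M(\tau)$ and some $q=(x,s)\in Q^2$ with $|x|\le M$. Define relevant kicks of $\K^\de(\tau)$ in the same way, with $Y$ in place of $B$. Let $R=R(s,t,M)$ and $R^\de$ be the sets of relevant marks and kicks. Removing irrelevant elements one at a time, we get for these $q$, for finite $A$ and for all $K$,
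\begin{equation}\label{e:rel}
B_q^A(t)=B_q^{A\cap R}(t),\qquad Y_q^K(t)=Y_q^{K\cap R^\de}(t).
\end{equation}

\begin{prop}\label{p:key}
$\displaystyle\lim_{n\to\infty}\ \sup_\de\ \P\big(R^\de\not\subset\K_n^\de(\tau)\big)=0$.
\end{prop}

\begin{proof}
{\bf Densities.} Start particles everywhere at time $s$ and let them follow $\W$. At each kick $(v,\s)\in\K^\de(\tau)$, add a copy of every particle, displaced by $\s\de$. Let $\xi_u$ be the set of particles just before time $u$. It is stationary in space and contains every $Y^K_{(x,s)}(u-)$.

Say that $y\in\xi_u$ is a \emph{child} of $x\in\xi_v$ if there is a kick $(v,\s)$ such that the web path from $(x+\s\de,v)$ passes through $(y,u)$ and the one from $(x,v)$ does not. Every $y\in\xi_u$ either lies on a web path from time $s$ or is a child. Indeed, consider the earliest time at which a particle is placed on a web path leading to $(y,u)$. Let generation $0$ consist of the points on web paths from time $s$, and generation $k+1$ of the children of generation $k$. The generations cover $\xi_u$.

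Let $f_k(u-s)$ be the density of generation $k$ at time $u$. Kicks arrive at rate $2\tau/\de$. By (W1), a particle copied at time $v$ has a child at time $u$ with probability at most $\de p(u-v)$, whatever happened before. The Mecke formula and stationarity in space therefore give $f_0=p$ and $f_{k+1}\le2\tau\,p*f_k$. So the density of $\xi_{s+h}$ is at most
\[
f(h):=\sum_{k\ge1}(2\tau)^{k-1}p^{*k}(h)=\sum_{k\ge1}\frac{(2\tau)^{k-1}h^{k/2-1}}{\Gamma(k/2)}.
\]
This bound does not depend on $\de$, and it is $O(h^{-1/2})$ for bounded $h$.

Call a point \emph{young} if it is not $\e$-old. If $u-s\ge\e$, a young point of $\xi_u$ is a child of a particle copied after time $u-\e$. By the same count, the density of young points of $\xi_{s+h}$ is at most
\[
f^\e(h):=p^\e(h)+2\tau\,(p^\e*f)(h),\qquad p^\e:=p\,1_{(0,\e)}.
\]
Note that $f^\e\le f$ and that $f^\e\to0$ pointwise as $\e\to0$.

Define $\hat\xi_u$ and its young points in the same way, running $\hat\W$ backward from time $t$ and displacing copies by $-\s\de$. By (W3) they obey the same bounds, with $h=t-u$. For fixed $u$, the forward sets and the backward sets are independent.

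\medskip
{\bf Duality.} Let $(u,\s)$ be a relevant kick, and let $K$ and $q$ witness this. Put $y=Y_q^K(u-)\in\xi_u$. The two paths that start from $y$ and $y+\s\de$ at time $u$ and use the later kicks of $K$ are different at time $t$. Start a dual path at time $t$ from a rational point between them, and let it jump by $-\s'\de$ at each later kick $(v,\s')\in K$. Between kicks it cannot cross either forward path. At a kick time it almost surely touches neither, because the possible forward and backward positions form independent stationary point processes. The jumps then preserve the order. Hence some $\hat y\in\hat\xi_u$ lies strictly between $y$ and $y+\s\de$.

\medskip
{\bf Counting.} Fix $N$. Consider the kicks that admit such a pair $(y,\hat y)\in\xi_u\times\hat\xi_u$ with $|y|\le N$ and with $y$ or $\hat y$ young. By the Mecke formula and independence, their expected number is at most
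\[
2\cdot\frac{2\tau}\de\cdot2N\de\int_s^tf^\e(u-s)f(t-u)\,du=8N\tau\,(f^\e*f)(t-s).
\]
This does not depend on $\de$, and it tends to $0$ as $\e\to0$ by dominated convergence.

The point $y$ of a relevant kick lies between the path from $(-M,s)$ that uses all negative kicks and the path from $(M,s)$ that uses all positive kicks. Each of these is a Brownian motion plus a monotone process of mean speed $\tau$. So the probability that some relevant kick has $|y|>N$ tends to $0$ as $N\to\infty$, uniformly in $\de$.

Finally, suppose that $|y|\le N$ and that neither $y$ nor $\hat y$ is young. By \eqref{e:old} and its dual version, they lie on paths $B_i$ and $\hat B_j$ with $i,j\le n_0$, where $n_0<\infty$ depends on $\W$, $N$ and $\e$ but not on $\de$. The kick then belongs to $\K^\de_{n_0}(\tau)$. Choosing first $N$, then $\e$, then $n$ completes the proof.
\end{proof}

By Lemma~\ref{l:finite}, the partner of a relevant mark is relevant for small $\de$. So (C1) and Fatou's lemma give
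\[
\P\big(R\not\subset\M_n(\tau)\big)\le\liminf_{\de\to0}\P\big(R^\de\not\subset\K_n^\de(\tau)\big)\longrightarrow0\qquad(n\to\infty).
\]
Hence $R$ is almost surely finite. For every $A\subset\M(\tau)$, $q\in Q^2$ and $t\in Q$ we may now define $B_q^A(t)=B_q^{A\cap R}(t)$. By \eqref{e:rel}, this is the eventual value of $B_q^{A_k}(t)$ along any finite sets $A_k\to A$ in $\M(\tau)$.

For a Borel set $\Lambda\subset\{\pm1\}\times(0,\tau]$, let $X_q^\Lambda$ and $Y_q^\Lambda$ denote $B_q^A$ and $Y_q^K$, where $A$ and $K$ are the marks and kicks whose sign and label lie in $\Lambda$. Then
\begin{equation}\label{e:equal}
\lim_{\de\to0}\P\big(Y_q^\Lambda(t)=X_q^\Lambda(t)\big)=1.
\end{equation}
Indeed, outside an event whose probability is small for large $n$, uniformly in $\de$, we may replace $A$ and $K$ by their parts in $\M_n(\tau)$ and $\K_n^\de(\tau)$. Then (C1) and Lemma~\ref{l:finite} apply.

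Let $b(\Lambda)$ be the Lebesgue measure of the positive part of $\Lambda$ minus that of its negative part. For the set $K$ above, $S_K(t)\to b(\Lambda)t$ in probability. Since $\Phi_K\W$ is a BW independent of $K$, \eqref{e:slide} and \eqref{e:equal} show that, at times in $Q$,
\begin{equation}\label{e:law}
(X_q^\Lambda)_{q\in Q^2}\text{ are coalescing Brownian motions with drift }b(\Lambda).
\end{equation}

\subsection{Switching All Marks (Proof of Theorem~\ref{t:switch})}\label{ss:exist}

It suffices to treat one value of $\tau$.

\medskip\noindent
{\bf Compactness.} By \eqref{e:law}, the functions $B_q^{\M^-(\tau)}$ and $B_q^{\M^+(\tau)}$ extend from $Q$ to continuous paths $l_q$ and $r_q$. The closures $\W_l$ and $\W_r$ of these two families are Brownian webs with drifts $\mp\tau$, so they are compact.

Let $A\subset F\subset\M(\tau)$ be finite. The path $B_q^{F\cap\M^+(\tau)}$ takes the right exit at every point of $F$. So a path of $\W_A$ that starts at $q$, or passes strictly to the left of $q$, never gets to its right. Letting $F$ increase, we get the same statement for $r_q$, and the mirror statement for $l_q$. In particular
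\begin{equation}\label{e:order}
l_q\le B_q^A\le r_q .
\end{equation}
Given $\pi\in\W_A$ and $s\ge t_\pi$, let $q$ approach $(\pi(s),s)$ from either side of $\pi$. We obtain $l\in\W_l$ and $r\in\W_r$, both starting at $(\pi(s),s)$, with $l\le\pi\le r$. Thus all these paths $\pi$ inherit the modulus of continuity of $\W_l\cup\W_r$ in the compactified plane. By Arzel\`a--Ascoli, $\Net_{mark}(\tau)$ is compact. The same bounds show that its nontrivial paths are real valued.

\medskip\noindent
{\bf Continuity.} Let $A_k\to A$ with $A_k$ finite. The values $B_q^{A_k}(t)$ stabilize at each $t\in Q$. So, by compactness, $B_q^{A_k}$ converges to a path $B_q^A$. Let $\W'_A$ be the closure of $\{B_q^A:q\in Q^2\}$. To prove $\W_{A_k}\to\W'_A$, it remains to show that any subsequential limit $\pi$ of paths $\pi_k\in\W_{A_k}$ lies in $\W'_A$.

Take $s\in Q$ with $s>t_\pi$. For large $k$, $\pi_k$ enters $(\pi_k(s),s)$, which by (W4) has only one outgoing path in $\W$. By (W2), web paths started close enough to this point merge with that path as soon as we like, in particular before the next point of $A_k$. So there are $q_k=(x_k,s)\in Q^2$ with $x_k\to\pi(s)$ and $\pi_k=B_{q_k}^{A_k}$ on $[s+1/k,\infty)$. The $x_k$ are bounded and the sets $R(s,t,M)$ are finite. Hence, for each $t>s$ in $Q$,
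\[
\pi_k(t)=B_{q_k}^{A_k}(t)=B_{q_k}^A(t)\qquad\text{for all large }k.
\]
By compactness, $B^A_{q_k}$ converges to the restriction of $\pi$ to $[s,\infty)$, which therefore lies in $\W'_A$. Letting $s\downarrow t_\pi$ gives $\pi\in\W'_A$.

So $\W_A:=\W'_A$ is the limit of $\W_{A_k}$ along all finite sets $A_k\to A$. As the finite sets are dense, this proves (i). It also shows that $\W_A$ and $B_q^A$ do not depend on the choice of $Q$. We may therefore assume that $Q$ contains any given countable set of coordinates, and (iii) follows.

\medskip\noindent
{\bf Uniqueness.} Let $\pi\in\W_A$ start at $q=(x,s)\in Q^2$, and let $t>s$ be in $Q$. Put $F=A\cap R(s,t,M)$ with $M>|x|+1$. As above, there are $x_-<x<x_+$ in $Q\cap[-M,M]$ such that the paths $B^F_{(x_\pm,s)}$ merge with $B^F_q$ before time $t$. Hence $B^A_{(x_\pm,s)}(t)=B_q^A(t)$. Now $\pi$ is a limit of paths $B^A_{q_k}$ with $q_k\to q$. These paths do not cross the two paths $B^A_{(x_\pm,s)}$, since the same is true for finite sets of marks, and for large $k$ they lie between them. So $\pi(t)=B_q^A(t)$, and therefore $\pi=B_q^A$.

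By compactness and uniqueness, $B_z^A\to B_q^A$ as $z\in\D$ tends to $q$. This proves (ii). By the same reasoning, $B_q^A$ is continuous in $A$.\qed

\subsection{Joint Laws}\label{ss:laws}

By \eqref{e:law} and Theorem~\ref{t:switch}(ii), $\W(\tau)$ is a BW. As $Q$ was arbitrary, \eqref{e:equal} holds for all deterministic $q$ and $t$. We identify joint laws by means of the martingales of \cite{HW09}.

In the filtration of the web and the kicks, the paths $Y_q^\Lambda$ are coalescing Brownian motions between kick times. This gives the following.
\begin{enumerate}
\item Each $Y_q^\Lambda(t)-b(\Lambda)t$ is a martingale. The predictable bracket of two of them is $\int1\{Y=Y'\}\,du+O(\de)t$.
\item Let $Y$ use no kicks and $Y'$ use all of $\K^\de(\tau)$. Between kicks, $\Delta=Y-Y'$ is a continuous martingale absorbed at $0$, so $|\Delta|$ is a martingale there. Since $|x+\de|+|x-\de|-2|x|=2(\de-|x|)^+$, the process
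\[
|\Delta(t)|-2\tau\int^t\big(1-|\Delta(u)|/\de\big)^+du
\]
is a martingale.
\item Let $Y$ use the negative kicks of $\K^\de(\tau)$ and $Y'$ the positive ones. Then $(Y-Y')^+$ is a martingale between kicks, and no kick increases it. So it is a supermartingale.
\end{enumerate}
Test these properties against bounded continuous functions of finitely many earlier values of the paths, and let $\de\to0$. The moments of the $Y$'s are bounded uniformly in $\de$. At each fixed time, by \eqref{e:equal}, the $Y$'s \emph{equal} their limits $X$ with probability tending to $1$. So both $1\{Y=Y'\}$ and $(1-|\Delta|/\de)^+$ converge in probability to $1\{X=X'\}$, and all three properties pass to the limit.

The first shows that the $X_q^\Lambda$ are locally independent Brownian motions with drifts $b(\Lambda)$. The second gives \eqref{e:sticky}, which proves Theorem~\ref{t:dyn}(a). The third shows that $(l_q-r_{q'})^+$ is a nonnegative continuous supermartingale, which stays at $0$ once it gets there. Hence $(\W_l,\W_r)$ is a left-right Brownian web.

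\subsection{The Brownian Net (Proof of Theorem~\ref{t:net})}\label{ss:net}

By Theorem~\ref{t:switch}(i), the union of all the $\W_A$ is compact and the partial nets are dense in it. So it equals $\Net_{mark}(\tau)$. The statement about leftmost and rightmost paths follows from \eqref{e:order} and Theorem~\ref{t:switch}(ii). Two inclusions remain.

\medskip\noindent
{\bf (i) $\Net_{mark}(\tau)\subset\Net_{hop}$.} Let $g:\R\to\{\pm1\}$ be a step function with finitely many jumps, all at times in $Q$. Let $A_g$ be the set of marks in $\M(\tau)$ whose sign is the value of $g$ at their time. Since marks have distinct times, the sets $A_g$ are dense among all subsets of $\M(\tau)$. By continuity it suffices to show that $B_q^{A_g}$, for $q=(x,s)\in Q^2$, is obtained by hopping at the jumps of $g$ after time $s$. We use induction on the number of these jumps. If there are none, the path is $l_q$ or $r_q$.

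Let $v>s$ be the last jump. Let $g'$ be $g$ without this jump. Let $g''$ be $g$ with this jump moved to a slightly earlier time $v'\in Q$, so that $[v',v]$ contains neither $s$, nor another jump, nor the time of a mark in $R(s,v,M)$, where $M\ge|x|$. Then $B_q^{A_g}$ agrees with $B_q^{A_{g'}}$ up to time $v$. It agrees with $B_q^{A_{g''}}$ at time $v$, and hence afterwards. The restriction of $B_q^{A_{g''}}$ to $[v',\infty)$ belongs to $\W_l$ or to $\W_r$. Each of these three statements is clear for the marks in $\M_n(\tau)$ and passes to the limit. So $B_q^{A_g}$ is obtained from $B_q^{A_{g'}}$ by one more hop.

\medskip\noindent
{\bf (ii) $\Net_{hop}\subset\Net_{mark}(\tau)$.} Here we follow \cite{NRS10}. Consider a path made by finitely many hops in $\W_l\cup\W_r$. By (W2) for these two webs, we may assume that the pieces belong to paths started in $Q^2$, and that each hop is between some $l=l_q$ and some $r=r_{q'}$.

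Suppose such a hop occurs at time $t$. Then $l\le r$ after $t$. The two paths cannot agree on an interval, since by \eqref{e:cov} $r-l$ would grow there at rate $2\tau$. So $l(t')<r(t')$ for some $t'>t$ arbitrarily close to $t$. Let $l^n$ and $r^n$ be the corresponding paths built from the marks in $\M_n(\tau)$. By \eqref{e:order}, $r^n(t)\le r(t)=l(t)\le l^n(t)$, while $l^n(t')<r^n(t')$ for large $n$. Thus $l^n$ and $r^n$ meet in $[t,t']$. Making every hop at such a meeting time gives a path of $\Net_{n,n}(\tau)$. These paths approximate the given one.\qed

\subsection{The Dynamical Web (Proof of Theorem~\ref{t:dyn})}\label{ss:dyn}

Part (a) was proved in Subsection~\ref{ss:laws}, and (d) follows from Theorem~\ref{t:switch}(iii). We turn to (b) and (c).

Identify a web with the countable family of values at rational times of its paths from rational points. Give this space the product topology, and let $\mu$ be the law of the BW on it. Put $\W^\de(\tau)=\Phi_{\K^\de(\tau)}\W$. Both $\W^\de(\tau)$ and $\W(\tau)$ have law $\mu$.

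Moreover $\W^\de(\tau)\to\W(\tau)$ in probability. Indeed, the shifts $S_K$ in \eqref{e:slide} tend to $0$. So, with high probability, the kicked path in \eqref{e:slide} lies between those from $(x-\e,s)$ and $(x+\e,s)$. Now apply \eqref{e:equal} and let $\e\to0$.

Let $G$ be bounded and continuous, put $\theta=\tau_2-\tau_1$, and define
\[
PG(\W)=\E[G(\W(\theta))\mid\W],\qquad P^\de G(\W)=\E[G(\W^\de(\theta))\mid\W].
\]
Then $P^\de G\to PG$ in $L^1(\mu)$. Let $H$ be a bounded function of $\W$ and of the marks with labels up to $\tau_1$. By \eqref{e:group} and (C2),
\[
\E\big[H\,G(\W^\de(\tau_2))\big]=\E\big[H\,P^\de G(\W^\de(\tau_1))\big].
\]
The left side tends to $\E[H\,G(\W(\tau_2))]$. On the right, $\W^\de(\tau_1)$ and $\W(\tau_1)$ both have law $\mu$. So we may replace $P^\de G$ by $PG$, and $PG$ by a bounded continuous function close to it in $L^1(\mu)$, at an arbitrarily small cost. The right side thus tends to $\E[H\,PG(\W(\tau_1))]$. This proves (b), with $P$ as transition operator. Since $\W(\tau_1)$ has law $\mu$, it also proves (c).\qed

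\subsection{Paths Through a Mark (Proof of Proposition~\ref{p:char})}\label{ss:char}

It suffices to work inside $\Net_{mark}(\tau)$ for integer $\tau$. Each $\W_A$ is closed under restricting paths to later starting times, since this holds for finite $A$. For deterministic $s<v$, the positions at time $v$ of the paths of the BN started at time $s$ form a locally finite set \cite[Theorem 1.11]{SS08}. By Theorem~\ref{t:net} and Fubini's theorem, almost surely the following holds for almost every $v$:
\begin{equation}\label{e:star}
\text{if $\pi_k\to\pi$ in $\Net_{mark}(\tau)$ and $t_\pi<v$, then $\pi_k(v)=\pi(v)$ for all large $k$.}
\end{equation}

\begin{lem}\label{l:stick}
Almost surely, if $A\subset\M(\tau)$ and $\pi\in\W_A$ enters $z\in\M(\tau)$, then $\pi\sim^zB_{switch}$ when $z\in A$, and $\pi\sim^zB$ when $z\notin A$.
\end{lem}

\begin{proof}
We zoom in on $z$, which makes the other marks rare. Let $z=(x,u)$ be a mark on a web path $B$ that is defined on $[a,b]$, where $a<u<b$, and let $T$ be a set of marks containing $z$. Call $z$ \emph{good} for $([a,b],T)$ if the following holds for every $A\subset T$ and every $\pi\in\W_A$ that starts at time $a$ and enters $z$. On a set of positive measure in each of $(a,u)$ and $(u,b)$, the path $\pi$ agrees with $B_{switch}$ if $z\in A$, and with $B$ if $z\notin A$. Otherwise call $z$ \emph{bad}. (This is an analytic condition, hence measurable.) It suffices to show that each $z\in\M(\tau)$ is good for $([a,b],\M(\tau))$ for arbitrarily short slabs $[a,b]$.

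First, every mark $z$ on $B=B_{(0,0)}$ with $0<u<1$ is good for $([0,1],\M(\theta)\cup\{z\})$ when $\theta$ is small. Otherwise there are offending pairs $(A_k,\pi_k)$ with $\theta_k\to0$. Along a subsequence, $A_k\to\emptyset$ or $A_k\to\{z\}$, and $\pi_k$ converges to a path $\pi$ of $\W$ or of $\W_{\{z\}}$ that enters $z$. By (W4), $\pi$ agrees with $B$, respectively $B_{switch}$, from some time before $u$ onward. By \eqref{e:star}, $\pi_k$ does so too on sets of positive measure on both sides of $u$, for large $k$. This is a contradiction. Applying this to the marks with labels in $(1,2]$, we see from the Mecke formula that it holds for $\ell$-almost every point $z$ of $B$ with $0<u<1$.

Let $m(h,\tau,w)$ be the expected number of points of $\M(\tau)$ on $B_{(0,0)}\cap\hat B_{(w,h)}$ that are bad for $([0,h],\M(\tau))$. By (W5) and Fatou's lemma,
\[
\int\E\,\ell\big(B_{(0,0)}\cap\hat B_{(w,1)}\big)\,dw\le2.
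\]
So the Mecke formula, the previous paragraph and dominated convergence give $\int m(1,\theta,w)\,dw=o(\theta)$ as $\theta\to0$. When time is scaled by $h$ and space by $\sqrt h$, the measure $\ell$ is scaled by $\sqrt h$. Hence
\[
\int m(h,\tau,w)\,dw=\sqrt h\int m(1,\tau\sqrt h,w)\,dw=o(h)\qquad(h\to0).
\]

Now fix $i,j$ and a compact interval interior to the lifetimes of $B_i$ and $\hat B_j$. Cover it by $O(1/h)$ dyadic slabs $[a,b]$ of height $h$. Goodness depends only on the marked web inside the slab, which is independent of $B_i(a)$ and $\hat B_j(b)$. The difference $\hat B_j(b)-B_i(a)$ has a uniformly bounded density. So the expected number of marks on $B_i\cap\hat B_j$ in these slabs that are bad for their slab is $O(1/h)\,o(h)\to0$. Almost surely, there are thus arbitrarily small $h$ for which there are none.
\end{proof}

Lemma~\ref{l:stick} with $A=\M(\tau)$ gives one inclusion in Proposition~\ref{p:char}. Conversely, let $\pi\in\Net_{mark}(\tau)$ satisfy $\pi\sim^zB_{switch}$ at every mark of $\M(\tau)$ that it enters. Then $\pi\in\W_A$ for some $A\subset\M(\tau)$. Choose $\pi_n\in\W_{A\cap\M_n(\tau)}$ converging to $\pi$.

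Suppose that $\pi$ enters a mark $z=(x,u)\in\M(\tau)\setminus A$. By \eqref{e:star}, there are times $v>u$, arbitrarily close to $u$ and free of marks, at which $\pi_n(v)=\pi(v)=B_{switch}(v)$ for large $n$. The path that follows $\pi_n$ up to $v$ and $B_{switch}$ afterwards belongs to the web switched at the points of $A\cap\M_n(\tau)$ before time $v$. Let $n\to\infty$ and then $v\downarrow u$. By continuity, the path $\gamma$ that follows $\pi$ up to $u$ and $B_{switch}$ afterwards lies in $\W_{A'}$, where $A'$ is the part of $A$ before time $u$. As $z\notin A'$, Lemma~\ref{l:stick} gives $\gamma\sim^zB$. This is impossible, because $B$ and $B_{switch}$ are disjoint just after time $u$.

So $\pi$ enters no point of $\M(\tau)\setminus A$. Let $s>t_\pi$ and let $F\subset\M(\tau)\setminus A$ be finite. For large $n$, $\pi_n$ avoids $F$ from time $s$ on. Hence the restriction of $\pi$ to $[s,\infty)$ lies in $\W_{A\cup F}$. Letting $F$ increase to $\M(\tau)\setminus A$ and then $s\downarrow t_\pi$, we conclude that $\pi\in\W(\tau)$.\qed

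\end{document}
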